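\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Misiurewicz exponential maps and hyperbolicity]{A short proof that Misiurewicz exponential maps are density points of hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\ccc{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Dobbs proved that, in the family $z\mapsto\lambda e^z$, every Misiurewicz parameter is a Lebesgue density point of the set of hyperbolic parameters. We give a short proof which uses only classical function theory. A Harnack inequality for the expected number of visits of an orbit to a set supplies the estimates in phase space, and a self-improving inequality for dyadic squares supplies those in parameter space. The proof also gives a rate: non-hyperbolic parameters fill a proportion $O((\log\log 1/r)^{-1/2})$ of the disc of radius $r$ about a Misiurewicz parameter.
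\end{abstract}

\maketitle

\section{Introduction}

The theorems of Jakobson \cite{Jak} for quadratic interval maps and of Rees \cite{ReesRat} for rational maps produce positive measure sets of chaotic maps by perturbing a map whose critical orbits land on a repelling set. In the exponential family $f_\lambda:z\mapsto\lambda e^z$, $\lambda\neq0$, the analogous perturbation has the opposite outcome.

Call $\lambda$ \emph{hyperbolic} if $f_\lambda$ has an attracting cycle. Call it \emph{Misiurewicz} if the closure of the orbit of the singular value $0$ is a bounded hyperbolic repelling set, that is, a compact set on which $|Df_\lambda^n|>1$ for some $n\geq1$. Write $H$ for the set of hyperbolic parameters and $m$ for planar Lebesgue measure.

\begin{mainthm}
Every Misiurewicz parameter $\lambda_0$ is a Lebesgue density point of $H$. More precisely, there is a constant $C$ such that, for all small $r>0$,
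$$
\frac{m(B(\lambda_0,r)\setminus H)}{m(B(\lambda_0,r))}\leq\frac{C}{\sqrt{\log\log(1/r)}}.
$$
\end{mainthm}

The first assertion is the Main Theorem of Dobbs \cite{Dobbs}. Before that, Wang and Zhang \cite{WZ} had reached the same conclusion at $\lambda=1$, where the singular orbit escapes. Bade\'nska \cite{Bad} showed that Misiurewicz parameters form a null set. Aspenberg and Cui \cite{AC} extended her result to non-recurrent parameters and showed that these are limits of hyperbolic ones. We know of no proof of the density statement other than the one in \cite{Dobbs}. That paper also has results on Lyapunov exponents, which we do not consider.

\bigskip
We keep the itinerary that Dobbs devised. For most parameters near $\lambda_0$, the singular orbit leaves the post-singular set, enters a far-right half-plane with a square-root margin to spare, and is then thrown so far to the left that it is trapped. The simplification lies in how each stage is justified.

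In \cite{Dobbs}, the first entry to the right is obtained from non-uniform hyperbolicity estimates, topological transitivity and a porosity argument repeated over many scales. Here both the time and the place of entry follow from one inequality, Lemma~\ref{lem:harnack}. We do not even need to know that the Julia set is the plane.

The later stages are analysed in \cite{Dobbs} for the unperturbed map. The resulting sets are continued holomorphically in the parameter and then matched with parameters by the implicit function theorem. We move to parameter space as soon as the orbit is far to the right, when a crude Lipschitz bound still suffices. No continuation is needed, and the induction over the remaining iterates reduces to the inequality $\theta\leq\frac{199}{200}\theta+O(1/K)$ of Proposition~\ref{prop:right}.

Finally, transversality replaces the holomorphic motion of the post-singular set, so that we work with discs rather than sectors of annuli. Dobbs pointed out that it would have this effect. The transversality statement, Lemma~\ref{lem:trans}, is due to Urba\'nski and Zdunik \cite{UZ}; see also \cite{MS}, and \cite{AC}, where it is used for the same purpose. We include a brief proof, by the contraction argument for quadratic differentials which goes back to Thurston and appears in \cite{Tsujii,Levin,Astorg}. Thus no result from the papers mentioned is assumed.

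\section{Global definitions}\label{sec:glob}

Fix a Misiurewicz parameter $\lambda_0=e^{c_0}$. It is convenient to use the maps
$$
g_c(z):=e^z+c,\qquad \xi_n(c):=g_c^n(c).
$$
Translation by $c$ conjugates $f_{e^c}$ to $g_c$ and takes $0$ to $c$. Let $\cN$ be the closed set of those $c$ for which $g_c$ has no attracting cycle. As $\exp$ is conformal near $c_0$, it is enough to bound the density of $\cN$ in $B(c_0,r)$.

Set
$$
g:=g_{c_0},\qquad P:=\overline{\{g^n(c_0):n\geq0\}},\qquad d(z):=\dist(z,P),
$$
and fix $R$ with $P\subset B(0,R-1)$. We write $z_n:=g^n(z)$ and $\cR(x):=\{z:\Re z>x\}$. Constants implied by $O(\cdot)$ depend only on $c_0$.

We use Koebe's theorems in the following form. If $h$ is univalent on $B(0,1)$ with $h(0)=0$ and $Dh(0)=1$, then its image contains $B(0,1/4)$ and
$$
\frac{1-|t|}{(1+|t|)^3}\leq|Dh(t)|\leq\frac{1+|t|}{(1-|t|)^3}.
$$
Consequently $h(t)=t+O(|t|^2)$ for $|t|\leq1/2$.

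A \emph{branch} of $g^{-n}$, or of $\xi_n^{-1}$, is a holomorphic right inverse defined on a disc. Branches are univalent. Since $g^n$ is a covering over $\ccc\setminus P$, every branch of $g^{-n}$ defined near $w\notin P$ extends to $B(w,d(w))$.

Hyperbolicity of $P$ provides $\delta\in(0,1)$ and $\alpha,C_0>0$ with the following property, where $V:=\{z:d(z)<\delta\}$.
\begin{itemize}
\item[(E)] If $z_0,\ldots,z_n\in V$, then the branch of $g^{-n}$ taking $z_n$ to $z_0$ is defined on $B(z_n,\delta)$, and its derivative there is bounded by $C_0e^{-\alpha n}$.
\end{itemize}
Indeed, take $n_0$ with $|Dg^{n_0}|>2$ on $P$. By compactness, if $\delta$ is small, the branches in question exist for $n\leq n_0$ and have uniformly bounded derivatives, with bound $1/2$ when $n=n_0$. Composing them gives (E). In particular $|Dg^n|\geq e^{\alpha n}/C_0$ on $P$.

\begin{lem}\label{lem:conn}
The set $\ccc\setminus P$ is dense and connected.
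\end{lem}
\begin{proof}
Otherwise there is a non-empty bounded open set $U$ with $\partial U\subset P$. By the maximum principle, $|g^n|\leq R$ on $U$. As $Dg^n$ has no zeros, the minimum principle gives $|Dg^n|\geq e^{\alpha n}/C_0$ on $U$. For large $n$ this contradicts Cauchy's estimate.
\end{proof}

The next lemma exploits periodicity, as in \cite{Dobbs}.

\begin{lem}\label{lem:koebe}
Let $\psi$ be a branch of $g^{-n}$ on $B(w,\rho)$ and let $|w'-w|\leq\rho/2$. Then $|D\psi(w)|^2\leq50|D\psi(w')|^2$ and
$$
|g^j(\psi(w'))-g^j(\psi(w))|\leq8\pi|w'-w|/\rho\qquad\text{for }0\leq j<n.
$$
\end{lem}
\begin{proof}
The first bound is the distortion theorem, since $(27/4)^2<50$. For $j<n$, the map $g$ is injective on the image of $g^j\circ\psi$, so this image contains no disc of radius greater than $\pi$. The quarter theorem, applied on discs of radius $\rho/2$, gives $|D(g^j\circ\psi)|\leq8\pi/\rho$ on $B(w,\rho/2)$.
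\end{proof}

\section{Structure of the proof}

Define the \emph{cost} of a piece of orbit by
$$
S_n(c,z):=\sum_{j=0}^{n-1}\bigl(1+\max(\Re g_c^j(z),0)\bigr),\qquad S_n(c):=S_n(c,c).
$$
The cost controls both the effect of a perturbation and the distance to the left at which the singular orbit is trapped. Part (b) below is a crude form of the criterion in \cite[Section~3]{Dobbs}.

\begin{lem}\label{lem:cost}
\textup{(a)} If $\eps:=|z'-z|+|c'-c|\leq e^{-S_n(c,z)}$, then
$$
|g_{c'}^j(z')-g_c^j(z)|\leq\eps e^{S_n(c,z)}\qquad\text{for }0\leq j\leq n.
$$
\textup{(b)} If $\Re\xi_n(c)\leq-S_n(c)-2$, then $c\notin\cN$.
\end{lem}
\begin{proof}
Let $\eps_j:=|g_{c'}^j(z')-g_c^j(z)|+|c'-c|$. If $\eps_j\leq1$, then
$$
\eps_{j+1}\leq e^{1+\Re g_c^j(z)}|g_{c'}^j(z')-g_c^j(z)|+2|c'-c|\leq e^{1+\max(\Re g_c^j(z),0)}\eps_j,
$$
and (a) follows by induction. For (b), let $S:=S_n(c)$. By (a), $g_c^n$ maps $B(c,e^{-S})$ into $B(\xi_n(c),1)$, which $g_c$ maps into $B(c,e^{-S-1})$. By the Schwarz lemma, $g_c^{n+1}$ has an attracting fixed point.
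\end{proof}

Given a small $r$, define $x$ by $\log(1/r)=e^{x+2\sqrt x}$. At a cost of $O(\log(1/r))$, some $\xi_\ell$ spreads $B(c_0,r)$ over a set of definite size (Section~\ref{sec:para}). Under $g$, most points of that set then enter $\cR(x)$ within $e^{x+\sqrt x}$ steps, and do so in $\cR(x+3\sqrt x)$ (Section~\ref{sec:entry}). This second stage costs much less than $\log(1/r)$, so by Lemma~\ref{lem:cost}(a) it survives a change of parameter of size $r$.

The next iterate has modulus at least about $e^{x+3\sqrt x}$, far more than the total cost so far. If it points left, Lemma~\ref{lem:cost}(b) applies. If it points right, we are in the same situation again. Section~\ref{sec:right} turns this alternative into a measure estimate, and Section~\ref{sec:main} assembles the pieces.

\section{First entry to a right half-plane}\label{sec:entry}

This section concerns the unperturbed map $g$. Let $x$ be large, and let $\tau(z)\leq\infty$ be the least $n\geq0$ with $z_n\in\cR(x)$.

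\begin{prop}\label{prop:entry}
Every $z\in B(0,R)$ outside a set of measure $O(x^{-1/2})$ satisfies
$$
\tau(z)\leq e^{x+\sqrt x}\qquad\text{and}\qquad\Re z_{\tau(z)}>x+3\sqrt x.
$$
\end{prop}

We shall count the visits an orbit makes to a set before it is stopped. For each integer $k\geq0$, let $\cP_k$ be the set of pairs $(z,n)$ with
$$
n\geq1,\qquad|z|<R+13k,\qquad\Re z_j\leq x+13k\quad\text{for }0\leq j<n,
$$
and put
$$
G_k(w):=\sum_{(z,n)\in\cP_k,\ z_n=w}|Dg^n(z)|^{-2}\in[0,\infty].
$$
By change of variables, for Borel sets $Y$,
$$
\int_YG_k\,dm=\sum_{n\geq1}m\{z:(z,n)\in\cP_k,\ z_n\in Y\}.
$$
When $Y=\cR(x+13k)$, each $z$ is counted at most once, so
\begin{equation}\label{eq:mass}
\int_{\cR(x+13k)}G_k\,dm\leq\pi(R+13k)^2.
\end{equation}
Call $(z,n)\in\cP_0$ \emph{free} if the branch of $g^{-n}$ taking $z_n$ to $z$ is defined on $B(z_n,\delta)$. Let $F(w)$ be the part of the sum $G_0(w)$ that comes from free pairs.

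Comparing such sums by Koebe's theorem is a standard device for transfer operators. The role of the index $k$ is to absorb the error caused by stopping.

\begin{lem}\label{lem:harnack}
If $w\notin P$ and $|w'-w|\leq d(w)/2$, then $G_k(w)\leq50\,G_{k+1}(w')$. For any $w$, if $|w'-w|\leq\delta/2$, then $F(w)\leq50\,G_1(w')$.
\end{lem}
\begin{proof}
Let $(z,n)$ contribute to $G_k(w)$, and let $\psi$ be the branch of $g^{-n}$ on $B(w,d(w))$ with $\psi(w)=z$. By Lemma~\ref{lem:koebe} and $4\pi<13$, the pair $(\psi(w'),n)$ lies in $\cP_{k+1}$, and it contributes at least $\frac1{50}|Dg^n(z)|^{-2}$ to $G_{k+1}(w')$. Distinct branches of $g^{-n}$ on a disc differ at every point, so distinct pairs give distinct pairs. The argument for $F$ is the same, with the disc $B(w,\delta)$.
\end{proof}

\begin{lem}\label{lem:few}
We have $\int_\ccc F\,dm=O(x^{20})$.
\end{lem}
\begin{proof}
If $t\geq2R$, then $d\geq t/2$ on $\cR(t)$. Lemma~\ref{lem:harnack}, with $w'=w+t/4$, gives
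$$
\int_{\cR(t)}G_k\,dm\leq50\int_{\cR(5t/4)}G_{k+1}\,dm.
$$
Apply this $l:=\lceil5\log x\rceil$ times, starting from $t=2R$, and note that $(5/4)^l\geq x^{1.1}$ and $50^l\leq50x^{19.6}$. For fixed $k$ and large $x$, \eqref{eq:mass} yields
\begin{equation}\label{eq:half}
\int_{\cR(2R)}G_k\,dm\leq50^l\pi\bigl(R+13(k+l)\bigr)^2\leq x^{20}.
\end{equation}

Let $\Omega:=\overline{B(c_0,e^{2R})}$. If $(z,n)\in\cP_0$ and $z_n\notin\Omega$, then $z_{n-1}\in\cR(2R)$. This forces $n\geq2$, so $(z,n-1)\in\cP_0$. Hence $\int_{\ccc\setminus\Omega}F\,dm\leq\int_{\cR(2R)}G_0\,dm\leq x^{20}$.

By Lemma~\ref{lem:conn}, there is a finite set $Z\subset\ccc\setminus P$ which comes within $\delta/2$ of every point of $\Omega$. By the same lemma, each point of $Z$ can be joined to the point $4R$ by finitely many steps $w\mapsto w'$ with $|w'-w|\leq d(w)/2$. Repeating points, we give all these chains the same length. One more step reaches any point of $B(4R,R)$. So Lemma~\ref{lem:harnack} provides a $k$, independent of $x$, with
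$$
F(w)\leq50^kG_k(w')\qquad\text{for all }w\in\Omega,\ w'\in B(4R,R).
$$
Averaging over $w'$ and using \eqref{eq:half}, we get $F=O(x^{20})$ on $\Omega$.
\end{proof}

\begin{lem}\label{lem:often}
Let $L:=\lceil2e^x/\alpha\rceil$. If $(z,n)\in\cP_0$ and $n>L$, then one of the pairs $(z,n-L),\ldots,(z,n)$ is free.
\end{lem}
\begin{proof}
If $z_j\notin V$ for some $j\in[n-L,n]$, then $(z,j)$ is free. Otherwise take $s\in[L,n]$ maximal with $z_{n-s},\ldots,z_n\in V$. By (E), a branch of $g^{-s}$ takes $z_n$ to $z_{n-s}$ and maps $B(z_n,\delta)$ into $B(z_{n-s},C_0\delta\exp(-2e^x))$. If $s=n$, then $(z,n)$ is free.

If $s<n$, let $y:=z_{n-s-1}\notin V$. Either $y=z$, or $y$ is the image of a point outside $\cR(x)$, so $|y|\leq e^x+R$. The map $g$ is univalent on $B(y,\delta)$, and by the quarter theorem
$$
g(B(y,\delta))\supset B\bigl(z_{n-s},\tfrac14\delta\exp(-e^x-R)\bigr).
$$
As $x$ is large, our branch can be pulled back once more, into $B(y,\delta)$. This disc misses $P$, so all further pullbacks exist, and again $(z,n)$ is free.
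\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entry}]
For $z\in B(0,R)$, the pair $(z,n)$ lies in $\cP_0$ exactly when $1\leq n\leq\tau(z)$. Thus $\int F\,dm$ is the integral over $B(0,R)$ of the number of $n\leq\tau(z)$ for which $(z,n)$ is free. By Lemma~\ref{lem:few}, this number is at most $x^{21}$ outside a set of measure $O(1/x)$. For the remaining points, Lemma~\ref{lem:often} gives
$$
\tau(z)\leq(L+1)(x^{21}+1)\leq e^{x+\sqrt x}.
$$

Let $\Sigma:=\{w:x<\Re w\leq x+3\sqrt x\}$. The points of $B(0,R)$ whose first entry to $\cR(x)$ lies in $\Sigma$ have measure $\int_\Sigma G_0\,dm$. The translates $\Sigma+4j\sqrt x$, for integers $1\leq j\leq\sqrt x/16$, are disjoint subsets of $\cR(x+13)$, and $d\geq x/2$ on $\Sigma$. Apply Lemma~\ref{lem:harnack} to each translation, sum, and use \eqref{eq:mass}:
$$
\lfloor\sqrt x/16\rfloor\int_\Sigma G_0\,dm\leq50\int_{\cR(x+13)}G_1\,dm\leq50\pi(R+13)^2.\qedhere
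$$
\end{proof}

\section{Far-right dynamics in parameter space}\label{sec:right}

About half of a square lying far to the right is mapped far to the left, and nearly all the rest goes further right. This observation is classical \cite{ReesExp,Lyu} and is central to \cite{WZ,Dobbs}. We apply it directly to the maps $\xi_n$.

Let $K$ be large. A \emph{$K$-chart} is a branch $\chi:B(a,K)\to B(c_0,1)$ of $\xi_n^{-1}$, for some $n\geq1$ and $a\in\ccc$, such that
\begin{equation}\label{eq:chart}
S_n\leq e^{\Re a-2K}\quad\text{on the image of }\chi.
\end{equation}
Its \emph{centre} is $\chi(a)$. Its \emph{square} $Q_\chi$ is the half-open dyadic square containing $\chi(a)$ whose side length lies in $[10|D\chi(a)|,20|D\chi(a)|)$. Two dyadic squares are nested or disjoint. So the union of a family of dyadic squares of bounded size is the disjoint union of its maximal members.

Charts will be constructed from approximate inverses.

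\begin{lem}\label{lem:rouche}
Let $\chi_0$ be holomorphic on $B(b,K+3)$, with $|\xi_n(\chi_0(w))-w|<1$ there, and let $a:=\xi_n(\chi_0(b))$. Then there is a branch $\chi$ of $\xi_n^{-1}$ on $B(a,K)$ such that $\chi(a)=\chi_0(b)$ and the image of $\chi$ is contained in that of $\chi_0$.
\end{lem}
\begin{proof}
By Rouch\'e's theorem, $h:=\xi_n\circ\chi_0$ takes each value in $B(b,K+1)\supset B(a,K)$ exactly once in $B(b,K+2)$, counting multiplicity. Set $\chi:=\chi_0\circ h^{-1}$.
\end{proof}

\begin{prop}\label{prop:right}
For large $K$, the square of every $K$-chart $\chi$ lies in the image of $\chi$ and satisfies
$$
m(\cN\cap Q_\chi)=O(1/K)\,m(Q_\chi).
$$
\end{prop}
\begin{proof}
Let $\theta\in[0,1]$ be the supremum of $m(\cN\cap Q_\chi)/m(Q_\chi)$ over all $K$-charts. Fix one, with $n$ and $a$ as above, and write $Q:=Q_\chi$.

The affine map $\phi(c):=a+(c-\chi(a))/D\chi(a)$ sends $Q$ onto a square in $B(a,29)$ with side length in $[10,20)$. By Koebe's theorem, $\phi(\chi(w))=w+O(1/K)$ for $|w-a|\leq30$. Hence, by Rouch\'e's theorem,
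\begin{equation}\label{eq:affine}
Q\subset\chi(B(a,30)),\qquad\xi_n=\phi+O(1/K)\quad\text{on }Q.
\end{equation}
Split $Q$ into $Q_-$, $Q_0$ and $Q_+$ according as $\cos\Im\xi_n$ is less than $-1/K$, in $[-1/K,1/K]$, or greater than $1/K$. By \eqref{eq:affine}, $\phi(Q_0)$ lies in a bounded number of horizontal strips of width $O(1/K)$. Also, $\phi(Q)$ contains a disc of radius $1$ whose centre has imaginary part in $\pi+2\pi\Z$, and this disc lies in $\phi(Q_-)$. Therefore
\begin{equation}\label{eq:parts}
m(Q_0)=O(1/K)\,m(Q),\qquad m(Q_-)\geq m(Q)/200.
\end{equation}

Let $X:=e^{\Re a}$. As $S_n\geq1$, \eqref{eq:chart} gives $X\geq e^{2K}$. So, on the image of $\chi$,
\begin{equation}\label{eq:newcost}
S_{n+1}\leq Xe^{-2K}+1+\log X+K\leq Xe^{-K}.
\end{equation}
For $c\in Q_\pm$, since $\xi_{n+1}(c)=e^{\xi_n(c)}+c$ and $|c|<R$,
\begin{equation}\label{eq:throw}
\pm\Re\xi_{n+1}(c)\geq e^{-30}X/K-R\geq Xe^{-K}+2K.
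\end{equation}
By \eqref{eq:newcost}, \eqref{eq:throw} and Lemma~\ref{lem:cost}(b), $Q_-$ does not meet $\cN$.

We claim that each $c\in Q_+$ is the centre of a $K$-chart whose square lies in $Q\setminus Q_-$. Let $w:=\xi_n(c)$ and $b:=e^w+c_0$. Since $|e^w|\geq e^{2K-30}$, there is a determination of $\log(\zeta-c_0)$ on $B(b,K+3)$ which takes $b$ to $w$ and has values in $B(w,1)$. Put $\chi_0(\zeta):=\chi(\log(\zeta-c_0))$. Then $\chi_0(b)=c$ and
$$
|\xi_{n+1}(\chi_0(\zeta))-\zeta|=|\chi_0(\zeta)-c_0|<1.
$$
Lemma~\ref{lem:rouche} gives a branch $\tilde\chi$ of $\xi_{n+1}^{-1}$ on $B(\tilde a,K)$, where $\tilde a:=\xi_{n+1}(c)$, with $\tilde\chi(\tilde a)=c$ and with image inside that of $\chi$. By \eqref{eq:newcost} and \eqref{eq:throw}, on this image
$$
S_{n+1}\leq\Re\tilde a-2K\leq e^{\Re\tilde a-2K},
$$
so $\tilde\chi$ is a $K$-chart. By \eqref{eq:affine} for $\tilde\chi$, we have $\Re\xi_{n+1}>0$ on $Q_{\tilde\chi}$, whereas $\Re\xi_{n+1}<0$ on $Q_-$. Thus the dyadic square $Q_{\tilde\chi}$ meets $Q$ and misses the non-empty set $Q_-$. It must therefore lie in $Q\setminus Q_-$, as claimed.

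The maximal squares $Q_{\tilde\chi}$ are disjoint and cover $Q_+$. Hence
$$
m(\cN\cap Q)\leq\theta\,m(Q\setminus Q_-)+m(Q_0).
$$
Using \eqref{eq:parts} and taking the supremum over $\chi$, we obtain $\theta\leq\frac{199}{200}\theta+O(1/K)$. So $\theta=O(1/K)$.
\end{proof}

\section{From parameter space to phase space}\label{sec:para}

Put $\Delta_n:=Dg^n(c_0)$. By (E), $A:=\sum_{n\geq0}|\Delta_n|^{-1}$ is finite.

\begin{lem}[Urba\'nski and Zdunik \cite{UZ}]\label{lem:trans}
The sum $T:=\sum_{n\geq0}1/\Delta_n$ is not zero.
\end{lem}
\begin{proof}
We compute with $f:=f_{\lambda_0}$. Let $v_n:=f^n(0)$, so that $\Delta_{n+1}=\Delta_nv_{n+1}$. Let $P_f:=P-c_0$ and $U:=\ccc\setminus P_f$, and note that $f^{-1}(U)\subset U$. The function
$$
q(z):=\sum_{n\geq0}\frac1{\Delta_n(z-v_n)}
$$
is holomorphic on $U$ and at infinity, and locally integrable on $\ccc$. It has a pole at $0$, because the points $v_n$ with $n\geq1$ lie in the compact set $f(P_f)$, which omits $0$.

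Suppose $T=0$. Then also $\sum_{n\geq0}v_n/\Delta_n=\sum_{n\geq1}1/\Delta_{n-1}=0$. So $q(z)=O(|z|^{-3})$ at infinity, and $q$ is integrable. If $w=f(z)\in U$, then, uniformly in $v\in P_f$,
$$
\lim_{N\to\infty}\sum_{|k|\leq N}\frac1{z+2\pi ik-v}=\frac12\coth\frac{z-v}2=\frac w{w-f(v)}-\frac12.
$$
Using $T=0$ in the first and last equalities, we find
\begin{align*}
\sum_{k\in\Z}q(z+2\pi ik)&=\sum_{n\geq0}\frac w{\Delta_n(w-v_{n+1})}\\
&=w^2\sum_{n\geq0}\frac1{\Delta_{n+1}}\Bigl(\frac1{w-v_{n+1}}-\frac1w\Bigr)=w^2q(w).
\end{align*}
Now $f$ maps $\Pi:=\{z\in f^{-1}(U):0\leq\Im z<2\pi\}$ bijectively onto $U$, with Jacobian $|w|^2$. Hence
$$
\int_U|q|\,dm=\int_\Pi\Bigl|\sum_kq(z+2\pi ik)\Bigr|\,dm\leq\int_\Pi\sum_k|q(z+2\pi ik)|\,dm\leq\int_U|q|\,dm.
$$
Equality holds throughout, so $|q(z)|\leq|w^2q(w)|$ almost everywhere on $f^{-1}(U)$, and by continuity everywhere on it. Thus $q(z)=O(e^{-z})$ as $z\to+\infty$ along the real axis. Being holomorphic at infinity, $q$ vanishes near infinity, and hence on all of $U$ by Lemma~\ref{lem:conn}. This contradicts the pole at $0$.
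\end{proof}

\begin{lem}\label{lem:spread}
There is a $\beta>0$ such that, for every small $r$, there is an integer $\ell=O(\log(1/r))$ for which the following hold on $B(c_0,2r)$:
\begin{itemize}
\item $|\xi_j|<R$ for $0\leq j\leq\ell$;
\item $\xi_\ell$ is univalent and $|D\xi_\ell|\geq\beta/r$.
\end{itemize}
\end{lem}
\begin{proof}
Given a small $\rho>0$, let $\ell$ be maximal with $eA\rho\sum_{j\leq\ell}|\Delta_j|\leq1$. Then $\ell\to\infty$ as $\rho\to0$, and $\ell=O(\log(1/\rho))$ by (E). For $c\in B(c_0,\rho)$, put $\eps_j:=|\xi_j(c)-\xi_j(c_0)|$. We have $\eps_0\leq\rho$ and $\eps_{j+1}\leq|\Delta_{j+1}/\Delta_j|\,e^{\eps_j}\eps_j+\rho$, whence
$$
\eps_j\leq A\rho|\Delta_j|\exp(\eps_0+\cdots+\eps_{j-1}).
$$
By induction, $\eps_j\leq eA\rho|\Delta_j|$ and $\eps_0+\cdots+\eps_j\leq1$ for all $j\leq\ell$. In particular $|\xi_j(c)|<R$.

By (E) and the bound $|Dg|\leq e^R$ on $P$, we have $\sum_{j\leq\ell+1}|\Delta_j|=O(|\Delta_\ell|)$. Maximality of $\ell$ then bounds $\rho|\Delta_\ell|$ away from zero. The chain rule gives $D\xi_\ell(c_0)=\Delta_\ell\sum_{j\leq\ell}1/\Delta_j$. So, by Lemma~\ref{lem:trans}, there is a $\gamma\in(0,1)$ with $|D\xi_\ell(c_0)|\geq2\gamma/\rho$ for all small $\rho$.

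As $|\xi_\ell-\xi_\ell(c_0)|\leq1$ on $B(c_0,\rho)$, Cauchy's estimate gives $|D^2\xi_\ell|\leq8/\rho^2$ on $B(c_0,\rho/2)$. Therefore $|D\xi_\ell-D\xi_\ell(c_0)|\leq\gamma/\rho$ on $B(c_0,\gamma\rho/8)$. On this disc, $\xi_\ell$ is consequently univalent, with $|D\xi_\ell|\geq\gamma/\rho$. Take $\rho:=16r/\gamma$ and $\beta:=\gamma^2/16$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

Let $r$ be small, let $\ell$ be given by Lemma~\ref{lem:spread}, and define $x$ and $K$ by
$$
\log(1/r)=e^{x+2\sqrt x},\qquad K:=\sqrt x/3.
$$
Call $c\in B(c_0,r)$ \emph{good} if $z:=\xi_\ell(c)$ satisfies both conclusions of Proposition~\ref{prop:entry}. By that proposition and Lemma~\ref{lem:spread}, the parameters in $B(c_0,r)$ which are not good have measure $O(r^2/\sqrt x)$.

We claim that each good $c$ is the centre of a $K$-chart with image in $B(c_0,2r)$. Write $\tau:=\tau(z)$ and $B:=B(z_\tau,K+3)$. The branch $\psi$ of $g^{-\tau}$ taking $z_\tau$ to $z$ is defined on $B(z_\tau,x/2)$. By Lemma~\ref{lem:koebe},
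\begin{equation}\label{eq:small}
|g^j(\psi(w))-z_j|=O(x^{-1/2})\qquad\text{for }w\in B,\ 0\leq j<\tau.
\end{equation}
By the quarter theorem, $\xi_\ell(B(c_0,2r))\supset B(z,\beta/4)$, and this disc contains $\psi(B)$ by \eqref{eq:small}. So we can define
$$
\chi_0:=\xi_\ell^{-1}\circ\psi:B\to B(c_0,2r),\qquad\chi_0(z_\tau)=c.
$$

Let $w\in B$ and $c':=\chi_0(w)$, so that $\xi_{\ell+j}(c')=g_{c'}^j(\psi(w))$. By \eqref{eq:small},
$$
S_\tau(c_0,\psi(w))\leq\tau(x+2)\leq(x+2)e^{x+\sqrt x}\leq\tfrac12\log(1/r).
$$
Since $|c'-c_0|<2r$, Lemma~\ref{lem:cost}(a) gives
$$
|\xi_{\ell+j}(c')-g^j(\psi(w))|\leq2\sqrt r<1\qquad\text{for }0\leq j\leq\tau.
$$
With $n:=\ell+\tau$, it follows that
$$
|\xi_n(\chi_0(w))-w|<1,\qquad S_n(\chi_0(w))\leq\ell(1+R)+\tau(x+3)=O(e^{x+2\sqrt x}).
$$
Lemma~\ref{lem:rouche} now gives a branch $\chi$ of $\xi_n^{-1}$ on $B(a,K)$, with $\chi(a)=c$ and with image inside $\chi_0(B)$. As $|a-z_\tau|<1$, we have $\Re a-2K>x+\frac73\sqrt x-1$. So \eqref{eq:chart} holds for small $r$, and the claim is proved.

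The squares of these charts cover the good parameters and, by Proposition~\ref{prop:right}, lie in $B(c_0,2r)$. Applying that proposition to the maximal squares, which are disjoint, we conclude that
$$
m(\cN\cap B(c_0,r))\leq O(r^2/\sqrt x)+O(1/K)\,m(B(c_0,2r))=O(r^2/\sqrt x).
$$
Since $x/\log\log(1/r)\to1$ as $r\to0$, this proves the Main Theorem.\qed

\end{document}
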